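\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sB}{\mathscr B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\Capa}{\operatorname{Cap}(\mathscr B)}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal rates of strong approximation for a stable sausage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how closely a Brownian motion can follow the centered volume of the sausage of a $d$-dimensional rotationally invariant $\alpha$-stable process. When $d/\alpha\ge2$, the best almost sure error is exactly of order $(\log t)^{d/(d-\alpha)}$. This includes the Wiener sausage in all dimensions $d\ge4$. The best error is still polylogarithmic when $7/4\le d/\alpha<2$, and it equals $t^{(7\alpha-4d)/(8d-10\alpha)}$, up to logarithmic factors, when $3/2<d/\alpha<7/4$. In particular, Khintchine's and Chung's laws of the iterated logarithm hold whenever $d/\alpha>3/2$.
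\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a rotationally invariant stable L\'evy process in $\R^d$ of index $\alpha\in(0,2]$, with $\E e^{i(\xi,X_t)}=e^{-t|\xi|^\alpha}$. Let $\sB(x,r)$ be the closed ball, $\sB=\sB(0,1)$, and let $\lambda$ be the Lebesgue measure. The stable sausage and its volume are
\[
\cS[s,t]=\bigcup_{s\le u\le t}(X_u+\sB),\qquad \cV_t=\lambda(\cS[0,t]).
\]
Their behavior is governed by the ratio $\rho=d/\alpha$. If $\rho>1$, then $\cV_t/t$ converges almost surely to the capacity $\Capa$, and Getoor \cite{Getoor} found the order of $\E\cV_t-t\Capa$. The fluctuations of the Wiener sausage ($\alpha=2$) were described by Le Gall \cite{LeGall}. For $\rho>3/2$, Cygan, Sandri\'c and \v Sebek \cite{CSS} proved that
\begin{equation}\label{eq:sigma}
\lim_{t\to\infty}\Var(\cV_t)/t=\sigma^2\in(0,\infty),
\end{equation}
and that $\cV_t-t\Capa$ satisfies a functional central limit theorem. For $\rho>9/5$ they also obtained Khintchine's and Chung's laws of the iterated logarithm.

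Results of this kind follow from a sufficiently precise almost sure approximation by a Brownian motion. Such approximations were given for the range of a random walk by Hamana \cite{Hamana} and by Bass and Kumagai \cite{BK}, and for the three-dimensional Wiener sausage by Cs\'aki and Hu \cite{CH}; see \cite{WG} for $d\ge4$. For the range of a stable random walk with $\rho>3/2$, an error $O(\sqrt n)$ was obtained in \cite{CSS2}. The errors in these works grow like powers of time. For sums of independent variables with exponential moments, Koml\'os, Major and Tusn\'ady \cite{KMT} reached the error $\log t$, while the extension to dependent sequences in \cite{BLW} gives errors $t^{1/p}$.

In this article we look for the best error in the case of the sausage. We assume throughout that $\rho>3/2$. For a standard Brownian motion $W$, defined on an enlargement of the probability space, put
\[
e_t=\sup_{s\le t}|\cV_s-s\Capa-\sigma W_s|,\qquad
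\kappa=\frac d{d-\alpha},\qquad \theta=\frac{(7-4\rho)_+}{8\rho-10}.
\]
Our main result (Theorem \ref{tm:sharp}) states that if $\rho\ge2$, then $W$ can be chosen so that
\begin{equation}\label{res:sharp}
e_t=O\bigl((\log t)^\kappa\bigr)\qquad\Prob\text{-a.s.}
\end{equation}
For every $\rho>3/2$ it can be chosen (Theorem \ref{tm:asip}) so that, with $C=C(d,\alpha)$,
\begin{equation}\label{res:asip}
e_t=O\bigl(t^\theta(\log t)^C\bigr)\qquad\Prob\text{-a.s.}
\end{equation}
Conversely (Theorem \ref{tm:lower}), every choice of $W$ satisfies, almost surely,
\begin{equation}\label{res:lower}
\liminf_{t\to\infty}\frac{e_t}{(\log t)^\kappa}>0,
\qquad\text{and, if $\rho<7/4$,}\qquad
\limsup_{t\to\infty}\frac{e_t}{(t\log t)^\theta}=\infty.
\end{equation}
Thus \eqref{res:sharp} is optimal up to a constant, the error $\log t$ is never attainable, and a polylogarithmic error is attainable if and only if $\rho\ge7/4$. For $\rho<2$ we do not determine the best power of the logarithm. Since $\theta<1/2$, \eqref{res:asip} contains the functional central limit theorem of \cite{CSS} and extends both laws of the iterated logarithm to all $\rho>3/2$.

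The proof has two stages. We first extract from the volume a sum of conditionally independent variables, and replace it by a Gaussian noise using Sakhanenko's theorem \cite{Sakh}. We then average the remainder over bridges of increasing length, and absorb each of the resulting martingale increments into the noise. This is done scale by scale with F\"ollmer's coupling \cite{Follmer,Lehec}. The cost of the coupling is estimated by Stein's method, where we combine the resampling of Chatterjee \cite{Chat} with the Gaussian smoothing of Bonis \cite{Bonis} and of Fang and Koike \cite{FK}. The dyadic decomposition of the volume goes back to Le Gall \cite{LeGall}. The covariance computation behind \eqref{res:lower} is modeled on that of Jain and Pruitt \cite{JP} for the range.

Section \ref{sec:asip} contains the construction and the proof of \eqref{res:asip}. In Section \ref{sec:sharp} we refine it to obtain \eqref{res:sharp}, and in Section \ref{sec:lower} we prove \eqref{res:lower}. Three lemmas on stable processes are deferred to Section \ref{sec:tech}.

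\section{Almost sure invariance principle}\label{sec:asip}

In this section we prove the following theorem.

\begin{theorem}\label{tm:asip}
If $d/\alpha>3/2$, there is a standard Brownian motion $W$ for which \eqref{res:asip} holds.
\end{theorem}

We first fix the notation. Put $H=(2-\rho)_+<1/2$ and $\beta=(2H-1/2)_+$, so that $\theta=\beta/(2-2\beta)$. The constants $c$, $C$ and those implicit in $\lesssim$ depend only on $d$ and $\alpha$. The process $X$ is indexed by $\R$, with $X_0=0$, transition density $p_t$ and semigroup $P_t$. Passing to left limits, as one does under time reversal, changes s]ausages only by null sets. Couplings are constructed by adjoining independent uniform variables.

An interval $K=(a,b]$ is also viewed as a set of integers, and $\Delta_K=X_b-X_a$. An \emph{$\ell$-block} is an interval $(j\ell,(j+1)\ell]$, where $j\ge0$ and $\ell$ is a power of two. The halves of a block $K$ are $K_1$ and $K_2$. Given an integer $t$, we write $Q_j$ for the $2^j$-block containing $t$, and $Q_j'=Q_{j+1}\setminus Q_j$.

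We work on $(0,n]$, where $n=2^N$ is large. For $x\in\R^n$ let $x(Q)=\sum_{i\in Q}x_i$, $|x|_1=\sum|x_i|$ and $|x|_*=\max_t|x((0,t])|$. Let $\Pi_\ell$ be the averaging over $\ell$-blocks, and $\Pi_\infty=0$. Note that $|\Pi_\ell x|\le\ell^{-1/2}|x|_1$. We write
\[
\zeta\prec a\qquad\text{if}\qquad\|\zeta\|_q\le(qN)^Ca\quad\text{for all }q\ge2.
\]
This relation is stable under products, conditional expectations and maxima of $n^C$ terms. In an estimate which involves only a block $K$ we may take $n=2|K|$, and so replace $N$ by $\log2|K|$.

The $i$-th \emph{piece} is the path on $[i-1,i]$. Let $A_i=\cS[i-1,i]$, let $A_i^+$ be the same sausage with radius $5$, and write $A(E)=\bigcup_{i\in E}A_i$. For an interval $E$ define
\[
F^E_i=\Bigl(\lambda\bigl(A_i\setminus A(E\cap(-\infty,i))\bigr)-\Capa\Bigr)\one_E(i).
\]
Fix $n'\in\{0,n\}$ and let $F$ be the restriction of $F^{(-n',n]}$ to $(0,n]$. By \cite[Lemma 2.1 with its proof, and Corollary 2.3]{CSS}, the vector $F^{(-\infty,n]}$ is centered, and for every block $K$,
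\begin{equation}\label{eq:mean}
|\E F^K|_1=\E\cV_{|K|}-|K|\Capa\lesssim|K|^H\log2|K|.
\end{equation}

\subsection{Error term estimates}

For a power of two $L\le n$, let $\cG_L$ be generated by $X_t$, $t\le0$, and $X_{jL}$, $jL\le n$. Let $X,X',X''$ be conditionally independent copies given $\cG_L$. Their increments over the $L$-blocks form an i.i.d.\ sequence of triples. Let $\tilde A_i$ be the union of the three versions of $A_i^+$, and put
\[
\cI(E,E')=\sum_{i\in E}\lambda\bigl(\tilde A_i\cap\tilde A(E')\bigr),\qquad
\cJ(K)=\cI(K,K^c)+\cI(K^c,K),
\]
where $K^c=(-n,n]\setminus K$. Estimates for a single copy follow from the case $L=1$.

\begin{lemma}\label{lm:int}
Let $E,E'\subset(-n,n]$ be separated by a multiple of $L$.
\begin{enumerate}
\item[(i)] If $E$ or $E'$ is an interval of length $\ell$, then $\cI(E,E')\prec\ell^H$.
\item[(ii)] If $H>0$, $E'$ is an $L$-block, and $E$ lies within distance $t\in[1,L]$ of $(L/2)\mathbb Z$, then $\cI(E,E')\prec t^H$.
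\end{enumerate}
Moreover, if $\rho\ge2$ and an interval $K$ is cut at multiples of $L$ into intervals $E_1,\dots,E_m$, then
\begin{equation}\label{eq:sharpint}
\Bigl\|\sum_{k\le m}\cI(E_k,K\setminus E_k)\Bigr\|_q\lesssim(q+m+\log|K|)^\kappa.
\end{equation}
\end{lemma}

For two simple random walks in $d\ge5$, the tail corresponding to \eqref{eq:sharpint} was found by Asselah and Schapira \cite{AS}.

\begin{proof}
For a Borel set $O$ and $E\subset\mathbb N$ put $a_j=\lambda(A_j^+\cap O)$ and
\[
g=1+\sup_{m\ge0,\,x}\sum_{j\in E,\,j>m}P_{j-1-m}\one_O(x).
\]
The set $A_j^+-X_{j-1}$ is independent of the past, and its volume has an exponential moment (Lemma \ref{lm:Gamma}). Hence
\[
\sum_{j\in E,\,j>m}\E[a_j^k\mid X_t,\,t\le m]\le g\,\E\lambda(A_1^+)^k\le k!\,(Cg)^k .
\]
Expanding the power and summing over the compositions of $q$, we obtain $\E(\sum_Ea_j)^q\le q!\,(2Cg)^q$. Therefore
\begin{equation}\label{eq:Khas}
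\E\exp\Bigl(\frac cg\sum_{j\in E}a_j\Bigr)\le2.
\end{equation}
Given the increments of the three copies on one side of a multiple of $L$, each copy is a stable process on the other side. So \eqref{eq:Khas} applies conditionally with $O=\tilde A(E')$.

Let $\Gamma(O)=\sup_x\int_O(1+|x-y|)^{-\alpha}dy$. For $t\ge1$ we have $p_t(y)\lesssim\min\{t^{-\rho},t^{1-\rho}(1+|y|)^{-\alpha}\}$, whence
\begin{equation}\label{eq:heat}
\|P_t\one_O\|_\infty\lesssim\min\{t^{-\rho}\lambda(O),\,t^{1-\rho}\Gamma(O)\}.
\end{equation}
By Lemma \ref{lm:Gamma}, $\Gamma(O)\prec1$ and $\lambda(O)\prec|E'|$. Summing \eqref{eq:heat} gives $g\prec\ell^H$ in case (i), and $g\prec t^H+tL^{H-1}$ in case (ii).

Let $\rho\ge2$. For every $r\ge1$,
\[
g\lesssim1+\sup_x\int_O(1+|x-y|)^{\alpha-d}dy\lesssim r^\alpha+r^{2\alpha-d}\Gamma(O),
\]
so $g\lesssim(1+\Gamma(O))^{\kappa-1}$. Apply \eqref{eq:Khas} successively to $E_2,\dots,E_m$, taking for $O$ the set $\tilde A$ of the preceding intervals. The intersections with preceding intervals then add up to at most $(1+\Gamma(\tilde A(K)))^{\kappa-1}\zeta$, where $\E e^{c\zeta}\le2^m$. Those with later intervals are handled by time reversal. Now \eqref{eq:sharpint} follows from Lemma \ref{lm:Gamma}.
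\end{proof}

Suppose that for each block $K$ with $|K|\ge L$ we are given a function $\Phi_K$ of the increments of the three copies in $K$, the function depending only on $|K|$. Put $\partial\Phi_K=\Phi_K-\Phi_{K_1}-\Phi_{K_2}$ if $|K|>L$, and $\partial\Phi_K=\Phi_K$ if $|K|=L$.

\begin{lemma}\label{lm:conc}
Let $a\ge1$ and assume that $\|\partial\Phi_K\|_q\le A(q\log2|K|)^a(|K|/L)^H$ for all $K$ and $q\ge2$. Then $v=\lim\E\Phi_K/|K|$ exists and, with constants depending on $a$,
\begin{align*}
\bigl|\E\Phi_K-v|K|\bigr|&\lesssim A(|K|/L)^H(\log2|K|)^a,\\
\|\Phi_K-\E\Phi_K\|_q&\lesssim A(\log2L)^a\sqrt{q|K|/L}+Aq^a(|K|/L)^H(\log2|K|)^{a+1}.
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows by telescoping. For the second, write $\Phi_K=\sum_{P\subset K}\partial\Phi_P$. The terms with a given $|P|$ are independent. For each length we use the inequality $\|\zeta_1+\dots+\zeta_m\|_q\lesssim\sqrt{qm}+q^a$, valid for independent centered variables with $\|\zeta_i\|_q\le q^a$ for all $q\ge2$ \cite[Lemma 2.1]{FK}.
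\end{proof}

Let $\delta_L(i)\ge1$ be the distance from $i$ to the set of integers outside its $L$-block.

\begin{lemma}\label{lm:bridge}
If $K$ is the $L$-block of $i$, then $\E[F_i^K\mid\Delta_K]\prec\delta_L(i)^{H-1}$. If $H>0$, then also $\E[F_i\mid\cG_L]\prec\delta_L(i)^{H-1}$.
\end{lemma}

\begin{proof}
Let $K=(0,L]$, $a_i=\E[F_i^K\mid\Delta_K]$ and $\Phi_P=F^P(P)$. The variable $\partial\Phi_P\prec|P|^H$ is invariant under $X\mapsto-X$. Truncate it at a level $(qN)^C|P|^H$ for which the remainder has $L^q$-norm at most $1/n$. Lemma \ref{lm:TV} then gives
\[
\E[\partial\Phi_P\mid\Delta_K]-\E\partial\Phi_P\prec|P|^{H+1}/L.
\]
Summing over $P$ and using \eqref{eq:mean}, we get $a_1+\dots+a_t\prec t^H$ for powers of two $t\le L$. The increments of a bridge are exchangeable. Hence $a_i$ is non-increasing in $i$, and by Lemma \ref{lm:int} also $a_{L-t+1}+\dots+a_L\prec t^H$. For $t\le\delta_L(i)$, the number $a_i$ lies between these two sums divided by $t$. This proves the first claim.

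If $H>0$, then $\alpha<2$. It remains to bound $\E[\lambda(A_i\cap O)\mid\cG_L]$, where $O$ is the sausage from time $-n'$ to the beginning of $K$. Let $s$ and $t$ be the lengths of the parts of $K$ before and after the $i$-th piece; we may assume $s,t\ge1$. By \eqref{eq:pt},
\[
p_s(y)p_t(x-y)\lesssim p_{s+t}(x)\bigl(p_s(y)+p_t(x-y)\bigr).
\]
Thus, given $\cG_L$, $O$ and the increments of the $i$-th piece, the expectation of $\lambda(A_i\cap O)$ is at most $C\lambda(A_i)(\|P_s\one_O\|_\infty+\|P_t\one_O\|_\infty)$. We conclude by \eqref{eq:heat}.
\end{proof}

\subsection{A Gaussian component}

Put $z_i=X_{i-2/3}$. We call $i$ \emph{confined} if the middle third of the $i$-th piece stays in $\sB(z_i,1)$. In that case let $\xi_i$ be $\lambda(A_i)$ minus its conditional mean given the two outer thirds and the confinement, and let $\sigma_i^2$ be its conditional variance. Otherwise put $\xi_i=\sigma_i=0$. Clearly $|\xi_i|\lesssim1$. A confined $i\in E$ is \emph{active in $E$} if $\sB(z_i,2)$ is disjoint from $A_j\cup\sB(z_j,2)$ for all $j\in E\setminus\{i\}$. Define
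\[
\hat F^E_i=F^E_i-\xi_i\one\{i\text{ active in }E\},\qquad a^E_i=\sigma_i^2\one\{i\text{ active in }E\}.
\]
Let $\hat F,a\in\R^n$ correspond to $E=(-n',n]$.

Activity does not depend on the shapes of the confined middle thirds. Let $\cG_*\supset\cG_1$ be generated by the set of active indices and by the path up to time $n$, except for the active middle thirds in $(0,n]$. Then $\hat F$ is $\cG_*$-measurable. Given $\cG_*$, the coordinates of $F-\hat F$ are independent, bounded and centered, with variances $a_i$. In particular, $\E[\hat F\mid\cG_L]=\E[F\mid\cG_L]$, and the same holds for $\hat F^K$.

The balls $\sB(z_i,1)$ of the active indices are disjoint. Spreading $\xi_i$ uniformly over this ball, we can write
\begin{equation}\label{eq:psi}
\hat F^E=\int\psi^E(y)\,dy-\Capa\one_E,\qquad|\psi^E(y)|_1\lesssim1.
\end{equation}
Here the vector $\psi^E(y)$ is determined by the pieces $j\in E$ with $y\in A_j^+$, and is supported on these indices. The vectors $F^E$ and $a^E$ have representations of the same kind.

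Lemmas \ref{lm:int} and \ref{lm:conc} therefore apply to $\Phi_K=a^K(K)$. With $s_0^2=\E[\sigma_1^2;\,1\text{ active in }\mathbb Z]$ they give
\[
x_Q:=\frac{a(Q)-s_0^2|Q|}{\sqrt{|Q|}}\prec1 .
\]

\begin{lemma}\label{lm:floor}
We have $s_0>0$. For a power of two $\ell\le n$, let $\Omega_\ell$ be the event that $|x_Q|\le s_0^2\sqrt{|Q|}/10$ for all blocks $Q\subset(0,n]$ with $|Q|\ge\ell$. There is a standard Gaussian vector $Z\in\R^n$, independent of $\cG_*$, such that on $\Omega_\ell$, outside an event of probability $Ce^{-N}$,
\[
|F-\hat F-s_0Z|_*^2\lesssim N^2+N\ell+Nx_{(0,n]}^2+N\max_t\sum_{\ell\le2^j<n}\bigl(x_{Q_j}^2+x_{Q_j'}^2\bigr).
\]
\end{lemma}

\begin{proof}
By transience, $s_0^2\ge\frac12\E[\sigma_1^2;\,|X_0-z_1|\wedge|X_1-z_1|\ge R]$ for large $R$. With positive probability the outer thirds satisfy this constraint, lie in the half-space $\{(y-z_1)_1\le1/4\}$, and have $|X_{2/3}-z_1|\le\delta$. Transition densities of the process killed outside a ball are positive. So, with positive conditional probability, the middle third stays in $\sB(z_1,2\delta)$, which adds a volume $O(\delta)$. With positive conditional probability it is confined and reaches $\{(y-z_1)_1\ge3/4\}$, which adds a volume at least $c$. Taking $\delta$ small, we get $s_0>0$.

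Sakhanenko's theorem \cite{Sakh} states that a vector $\zeta\in\R^n$ with independent centered coordinates, bounded by a constant, can be coupled with a centered Gaussian vector $U$ of the same covariance so that $\E e^{c|\zeta-U|_*}\lesssim\sqrt n$. We apply it to $F-\hat F$, conditionally on $\cG_*$. On $\Omega_\ell$, for blocks $P$ with $|P|>\ell$, write
\[
U(P_1)=\frac{a(P_1)}{a(P)}U(P)+\sqrt{\frac{a(P_1)a(P_2)}{a(P)}}\,\nu_P,\qquad U((0,n])=\sqrt{a((0,n])}\,\nu .
\]
Given $\cG_*$, the variables $\nu_P$ and $\nu$ are independent standard Gaussians. Define $Z$ by the same formulas with $a\equiv1$, using new Gaussians for $|P|\le\ell$ and outside $\Omega_\ell$. The difference $U'=U-s_0Z$ satisfies $|U'((0,n])|\lesssim|x_{(0,n]}\nu|$ and
\[
|U'(P_i)|\le\tfrac23|U'(P)|+C\bigl(|x_{P_1}|+|x_{P_2}|\bigr)\bigl(|\nu_P|+|Z(P)|/\sqrt{|P|}\bigr),\qquad i=1,2.
\]
Outside an event of probability $Ce^{-N}$ we have $\sum_j(\nu_{Q_j}^2+2^{-j}Z(Q_j)^2)\lesssim N$ for all $t$, and the partial sums of $U'$ inside the $\ell$-blocks are $O(\sqrt{N\ell})$. The interval $(0,t]$ is a union of some of the $Q_j'$ and a part of an $\ell$-block. The Cauchy--Schwarz inequality gives the claim.
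\end{proof}

\subsection{Averaging over bridges}

Put $\cG_0=\sigma(X_t,\,t\le n)$. In the \emph{step} $(L',L)$, where $L'<L$ and $L'$ is zero or a power of two, we consider
\[
M=\E[\hat F\mid\cG_{L'}]-\E[\hat F\mid\cG_L],\qquad Y=M+sZ.
\]
Here $s\ge s_0$, and $Z$ is a standard Gaussian vector independent of $(M,\cG_L)$. For a suitable $v\ge0$ and $\tau^2=s^2+v$, we wish to replace $Y$ by $\tau Z'$, with $Z'$ standard Gaussian and independent of $\cG_L$. The cost is governed by
\[
\varrho_\ell=\Pi_\ell\,\E[M-(v/s)Z\mid\cG_L,\Pi_\ell Y].
\]
Indeed, let $f$ be the conditional density of $\Pi_\ell Y$, given $\cG_L$, with respect to the law of $\tau\Pi_\ell Z$. Differentiating the Gaussian convolution, we find
\begin{equation}\label{eq:score}
\nabla\log f(\Pi_\ell Y)=\tau^{-2}\Pi_\ell Y-s^{-1}\E[\Pi_\ell Z\mid\cG_L,\Pi_\ell Y]=\tau^{-2}\varrho_\ell .
\end{equation}

\begin{lemma}\label{lm:Follmer}
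Fix an increasing chain of scales in $\{1,2,4,\dots,n,\infty\}$. For consecutive scales $\ell<\ell'$ there are a filtration $(\cF_r^\ell)_{r\le1}$ and a standard $\cF^\ell$-Brownian motion $B^\ell$ in the range of $\Pi_\ell-\Pi_{\ell'}$ such that
\[
(\Pi_\ell-\Pi_{\ell'})Y=\tau B_1^\ell+\int_0^1\E[(\Pi_\ell-\Pi_{\ell'})\varrho_\ell\mid\cF_r^\ell]\,dr .
\]
The $\sigma$-algebra $\cF_0^\ell$ contains $\cG_L$, $\Pi_{\ell'}Y$ and the Brownian motions of the larger scales.
\end{lemma}

\begin{proof}
This is F\"ollmer's construction. Let $U_r$ be $r(\Pi_\ell-\Pi_{\ell'})Y$ plus $\tau$ times an independent Brownian bridge. Let $\cF_r^\ell$ be generated by $\cG_L$, $\Pi_{\ell'}Y$, the bridges of the larger scales, and $U$ up to time $r$. Given $\cF_0^\ell$, the law of $U$ is a Wiener measure weighted by a constant times $f(\Pi_{\ell'}Y+U_1)$. By Girsanov's theorem its drift is $\tau^2(\Pi_\ell-\Pi_{\ell'})\E[\nabla\log f(\Pi_\ell Y)\mid\cF_r^\ell]$, and \eqref{eq:score} applies.
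\end{proof}

If the chain runs from $1$ to $\infty$, we take $Z'=\sum_\ell B_1^\ell$. Then
\begin{equation}\label{eq:cost}
(Y-\tau Z')((0,t])=\sum_\ell\int_0^1\E[(g_\ell,\varrho_\ell)\mid\cF_r^\ell]\,dr,\qquad g_\ell=(\Pi_\ell-\Pi_{\ell'})\one_{(0,t]}.
\end{equation}
The vector $g_\ell$ is bounded by one, constant on $\ell$-blocks and supported on one $(\ell'\wedge n)$-block.

To estimate $\varrho_\ell$ we may assume that $Z$ is independent of $X,X',X''$. Paths can be assembled from the three copies by choosing one on each $L$-block. For an $L$-block $I$ put
\begin{align*}
u_I&=M(X)-M(X_{<I},X_I',X_{>I}),\\
w_I&=M(X_{<I},X_I,X''_{>I})-M(X_{<I},X_I',X''_{>I}),\qquad c_I=|u_I|_1+|w_I|_1 .
\end{align*}
Then $M=\sum_I\E[w_I\mid X]$ is the martingale decomposition of $M$.

\begin{lemma}\label{lm:Stein}
Let $g=\Pi_\ell g$, $y_I=|\Pi_\ell u_I|/s$ and $\zeta_I=(\Pi_\ell u_I,Z)/s$. Let $\chi_I\in[0,1]$ be an even function of the pair $(u_I,w_I)$ which vanishes when $y_I>1$, and put $\Theta^\chi=\frac12\sum_I\chi_I(g,w_I)u_I-vg$. Then
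\[
|(g,\varrho_\ell)|\lesssim\E\Bigl[|(\Pi_\ell\Theta^\chi,Z)|+\sum_I|(g,w_I)|\bigl(1-\chi_I+\chi_I(y_I^2+\zeta_I^2)e^{|\zeta_I|}\bigr)\Bigm|\cG_L,\Pi_\ell Y\Bigr].
\]
\end{lemma}

\begin{proof}
Exchanging $X_I$ and $X_I'$ preserves the law, changes the signs of $u_I$ and $w_I$, and turns $Y$ into $Y-u_I$. So, for a bounded function $\phi(Y)$ of $(\cG_L,\Pi_\ell Y)$,
\begin{align*}
2\E[\chi_I(g,w_I)\phi(Y)]&=\E\bigl[\chi_I(g,w_I)(\phi(Y)-\phi(Y-u_I))\bigr]\\
&=\E\bigl[\chi_I(g,w_I)(1-e^{-\zeta_I-y_I^2/2})\phi(Y)\bigr],
\end{align*}
by the Cameron--Martin formula. It remains to sum over $I$ and expand the exponential to first order.
\end{proof}

Let $\Theta$ denote $\Theta^\chi$ for $\chi\equiv1$. The choice $\chi_I=\one\{y_I\le q^{-1/2}\}$, for which $1-\chi_I\le(\sqrt q\,y_I)^k$ for all $k\ge0$, gives
\begin{equation}\label{eq:Stein}
\|(g,\varrho_\ell)\|_q\lesssim\sqrt q\,\bigl\||\Pi_\ell\Theta|\bigr\|_q+q\Bigl\|\sum_I|(g,w_I)|\,|\Pi_\ell u_I|^2\Bigr\|_q .
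\end{equation}

For a block $K$ with $|K|\ge L$, define $M^K,u_I^K,w_I^K,c_I^K$ from $\hat F^K$ in the same way. Let $\cH$ be generated by $\cG_{L'}$ for the three copies. Each of $u_I$, $w_I$ is the conditional expectation, given $\cH$, of the difference of two values of $\hat F$ on paths which agree outside $I$. Only points $y\in\tilde A(I)$ contribute to this difference in \eqref{eq:psi}. Those outside $\tilde A(K^c)$ contribute equally to $\hat F$ and $\hat F^K$. Hence, for any set $E$ of indices,
\begin{gather}
|u_I\one_E|_1+|w_I\one_E|_1\lesssim\E[\lambda(\tilde A(I)\cap\tilde A(E))\mid\cH],\label{eq:far}\\
\sum_{I\subset K}\bigl(|u_I-u_I^K|_1+|w_I-w_I^K|_1\bigr)+\sum_{I\not\subset K}|w_I\one_K|_1\lesssim\E[\cJ(K)\mid\cH].\label{eq:loc}
\end{gather}
The same bounds hold inside any block containing $K$. We set
\[
T_K=\frac12\sum_{I\subset K}w_I^K(K)\,u_I^K(K),\qquad v=\lim_{|K|\to\infty}\frac{\E T_K}{|K|}.
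\]
The exchange used above shows that $\E T_K=\E[M^K(K)^2]$. Thus $v\ge0$, and $v$ is additive over consecutive steps.

\begin{lemma}\label{lm:rho}
In the steps $(0,1)$ and $(L/2,L)$ the limit $v$ exists, $v\lesssim L^{2H-1}(\log2L)^C$, and for every $\ell$-block $Q$,
\[
\varrho_\ell(Q)\prec\min\{\ell,L\}^{2H-1/2}.
\]
\end{lemma}

\begin{proof}
In the step $(0,1)$ we have $c_I^I\lesssim\lambda(\tilde A(I))$. In the other steps $|F^I-F^{I_1}-F^{I_2}|_1\prec L^H$, so $c_I^I\prec L^H$ by Lemma \ref{lm:bridge}. By \eqref{eq:loc} and Lemma \ref{lm:int}, it follows that $c_I,c_I^K\prec L^H$ and $\partial T_K\prec L^H|K|^H$. Lemma \ref{lm:conc} gives the claims on $v$, as well as $T_K-v|K|\prec L^{2H-1/2}|K|^{1/2}$. We now use \eqref{eq:Stein} with $g=\one_Q$.

\smallskip\noindent\textit{Case 1: $\ell\ge L$.} By \eqref{eq:loc}, $|\Pi_\ell\Theta|_1$ differs from $|T_Q-v\ell|$ by a term $\prec L^H\ell^H$. Hence $|\Pi_\ell\Theta|\prec L^{2H-1/2}$. Also $\sum_I|w_I(Q)|\prec\ell L^{H-1}$ and $|\Pi_\ell u_I|^2\prec L^{2H}/\ell$. So the last sum in \eqref{eq:Stein} is $\prec L^{3H-1}\le L^{2H-1/2}$.

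\smallskip\noindent\textit{Case 2: $\ell<L$.} Since $v\sqrt\ell\prec\ell^{2H-1/2}$, it suffices to prove that
\[
\sum_I|w_I(Q)|\prec\ell^H,\qquad|\Pi_\ell u_I|^2\prec\ell^{2H-1}.
\]
For $H=0$ both follow from $c_I\prec1$ and \eqref{eq:loc}. Let $H>0$ and $\delta=\delta_{L/2}$. Lemma \ref{lm:bridge} gives $(u_I)_i,(w_I)_i\prec\delta(i)^{H-1}$. This bounds the term of the first sum with $I=I_0\supset Q$. By \eqref{eq:far}, the others add up to at most $C\E[\cI(I_0^c,Q)\mid\cH]\prec\ell^H$.

For the second bound, partition $(0,n]$ into $E_\ell=\{\delta\le\ell\}$ and $E_t=\{t/2<\delta\le t\}$, $t=2\ell,4\ell,\dots$. These sets are unions of $\ell$-blocks, and $u_I(P)\prec\ell t^{H-1}$ for each $\ell$-block $P\subset E_t$. Moreover $|u_I\one_{E_t}|_1\prec t^H$, by the pointwise bound inside $I$, and by \eqref{eq:far} and Lemma \ref{lm:int}(ii) outside $I$. Therefore
\[
|\Pi_\ell u_I|^2=\ell^{-1}\sum_Pu_I(P)^2\prec\sum_tt^{2H-1}\lesssim\ell^{2H-1}.\qedhere
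\]
\end{proof}

\subsection{Proof of the invariance principle}

\begin{proof}[Proof of Theorem \ref{tm:asip}]
Let $\tau_m^2$ be $s_0^2$ plus the sum of the constants $v$ of the steps $(0,1),(1,2),\dots,(m/2,m)$. For $K=(0,m]$, orthogonality gives
\[
\Var(\cV_m)=\E a^K(K)+\sum_{\text{steps}}\E T_K+\Var(\E[\cV_m\mid X_m])=m\tau_m^2+o(m),
\]
by Lemmas \ref{lm:conc} and \ref{lm:bridge}. So $\tau_m\uparrow\sigma$ by \eqref{eq:sigma}, and $\sigma^2-\tau_n^2\prec n^{2H-1}$. We add this difference to $v$ in the last step $(n/2,n)$, which does not affect Lemma \ref{lm:rho}.

Apply Lemma \ref{lm:floor} with $\ell$ of the order of a large power of $N$. Its error is at most $N^C$, outside an event of probability $Ce^{-N}$. Then perform the $N+1$ steps, using the output $Z'$ of each as the vector $Z$ of the next. In every step we use Lemma \ref{lm:Follmer} with the chain $1,2,4,\dots,\bar\ell$. By Lemma \ref{lm:rho} the resulting error is $\prec\bar\ell^{\,\beta}$ in the norm $|\cdot|_*$.

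The remaining component $\Pi_{\bar\ell}Y$ is coupled maximally, given $\cG_L$, with a Gaussian vector distributed as $\tau\Pi_{\bar\ell}Z$. The inequalities of Pinsker and Gross bound the total variation distance to a standard Gaussian law by the square root of the relative Fisher information. By \eqref{eq:score}, the coupling therefore fails with probability at most
\[
C\bigl(\E|\varrho_{\bar\ell}|^2\bigr)^{1/2}\le N^C\sqrt n\,\bar\ell^{\,\beta-1}.
\]
This is at most $N^{-3}$ for some $\bar\ell\le N^Cn^{1/(2-2\beta)}$, and then $\bar\ell^{\,\beta}\le N^Cn^\theta$.

We arrive at $R+\sigma Z$, where $R=\E[F\mid\cG_n]$ and $Z$ is independent of $\cG_n$. Lemmas \ref{lm:int} and \ref{lm:bridge} give
\begin{equation}\label{eq:end}
|R-\Pi_\ell R|_*\prec\ell^H,\qquad|\Pi_\ell R|\prec\ell^{H-1/2}.
\end{equation}
Take $\ell$ of the order of a large power of $N$, and couple $\Pi_\ell R+\sigma Z$ maximally with a centered Gaussian vector, given $\cG_n$. We obtain a standard Gaussian vector $\tilde Z$, independent of $\cG_n$, such that
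\[
\Prob\bigl(|F-\sigma\tilde Z|_*>N^Cn^\theta\bigr)\lesssim N^{-2}.
\]

For each large $n=2^N$ apply this to $X_{n+t}-X_n$ with $n'=n$, using independent auxiliary variables. Then $F$ is the vector of increments of $\cV_t-t\Capa$ on $(n,2n]$. Each $\tilde Z$ is independent of the path up to time $n$ and of the earlier auxiliary variables, hence of the earlier vectors. So these vectors are the unit increments of one Brownian motion $W$. Between consecutive integers up to time $t$, both $\cV$ and $W$ oscillate by $O(\log t)$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{The exact rate}\label{sec:sharp}

We now remove all the logarithmic losses when $\rho\ge2$.

\begin{theorem}\label{tm:sharp}
If $d/\alpha\ge2$, there is a standard Brownian motion $W$ for which \eqref{res:sharp} holds.
\end{theorem}

Here $H=0$ and $1<\kappa\le2$. Take $n'=0$ and put $\Lambda=N^\kappa$. We estimate errors in $L^N$, where a maximum of $n$ terms costs only a factor $2$. Let $D\asymp N^\varepsilon$ be a power of two and $b=D^{3\rho+2}$, with $\varepsilon>0$ so small that
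\[
b\le N^{(\kappa-1)/20}.
\]
Let $\ell_0$, $L_0$ and $\ell_1$ be the smallest powers of $D$ exceeding $N^{(1+\kappa)/2}$, $N^{C_0}$ and $N^{C_1}$, respectively. The constant $C_0$ is large, and $C_1$ is large in terms of $C_0$. We call a variable \emph{negligible} if its $L^N$-norm is $O(N^{-2})$.

The main work concerns the \emph{short steps} $(0,1),(1,D),(D,D^2),\dots,(L_0/D,L_0)$, whose number is bounded.

\subsection{Exceptional blocks}

A \emph{node} is a block whose length is a power of $D$ not exceeding $\ell_1$. A node of length at least $D$ has $D$ children.

\begin{lemma}\label{lm:exc}
In a short step, for every node $Q$ with $|Q|\ge L$, every node $K$ and all $q\ge2$,
\[
\Bigl\|\sum_{I\subset Q}(c_I^Q-b)_+\Bigr\|_q\lesssim q^\kappa,\qquad
\bigl\||\E[F^K\mid\Delta_K]|_1\bigr\|_q\lesssim b+q^\kappa .
\]
\end{lemma}

\begin{proof}
For a node $P$ let $\cR_P$ be the sum of $\cI(E,P\setminus E)$ over its children $E$, or $\lambda(\tilde A(P))$ if $|P|=1$. If $|P|\le L$, we compute this for each copy separately, add $\pi_P^\kappa$, where $\pi_P$ is defined in Lemma \ref{lm:TV}, and sum over the copies. By \eqref{eq:sharpint}, $\|\cR_P\|_q\lesssim q^\kappa$ for $q\ge D$. Hence $\cR_P'=\cR_P\one\{\cR_P>D^3\}$ satisfies
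\[
\E\exp\bigl(c(\cR_P')^{1/\kappa}\bigr)\le1+e^{-D}.
\]
Nodes of equal length give independent variables (for each copy separately, if $|P|<L$). There are boundedly many lengths, $\ell_1e^{-D}\le1$, and $x^{1/\kappa}$ is subadditive. So $\cE(Q)=\sum_{P\subset Q}\cR'_P$ satisfies $\|\cE(Q)\|_q\lesssim q^\kappa$.

Write $F^K$ as the sum, over the nodes $P\subset K$, of $F^P$ minus the vectors $F^E$ of the children of $P$. Each term is invariant under $X\mapsto-X$ and has norm $|\cdot|_1$ at most $C\cR_P$. Discard it when its norm exceeds $CD^3$, and apply Lemma \ref{lm:TV} to what is left. With \eqref{eq:mean} and Young's inequality $D^3\pi\le D^{3\rho}+\pi^\kappa$, this gives
\[
|\E[F^K\mid\Delta_K]|_1\lesssim D^3(1+\pi_K)+\E[\cE(K)\mid\Delta_K]\lesssim D^{3\rho}+\pi_K^\kappa+\E[\cE(K)\mid\Delta_K],
\]
where only the copy $X$ is needed in $\cE(K)$. This proves the second claim. Applying it to the children of $I$, we obtain $c_I^I\lesssim D^{3\rho+1}+\E[\cE(I)\mid\cH]$. In the step $(0,1)$ this bound is immediate.

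Finally, $c_I^Q\le c_I^I+C\E[\cI(I,Q\setminus I)\mid\cH]$. The last intersection is at most the sum of $\cI(I,P\setminus E)$ over the nodes $I\subsetneq P\subset Q$, where $E$ is the child of $P$ containing $I$. For a fixed $P$, these terms add up over $I$ to $\cR_P$. So either each of them is at most $D^3$, or their sum is $\cR_P'$. Consequently $\sum_I(c_I^Q-b)_+\lesssim\E[\cE(Q)\mid\cH]$.
\end{proof}

By \eqref{eq:sharpint} and \eqref{eq:loc}, we deduce for such nodes $Q$ that
\begin{equation}\label{eq:exc}
\Bigl\|\cJ(Q)+\sum_{I\subset Q}(c_I-b)_++\sum_{I\not\subset Q}|w_I\one_Q|_1\Bigr\|_N\lesssim\Lambda .
\end{equation}
They also give $\|\max_Ic_I^K\|_q\lesssim b+(q+\log|K|)^\kappa$ for all blocks $K$ with $|K|\ge L$. Lemma \ref{lm:conc} then yields $v\lesssim b^3/L$ and
\begin{equation}\label{eq:T}
\bigl|\E T_K-v|K|\bigr|\lesssim b^2(\log2|K|)^C,\qquad
\bigl\|T_K-v|K|\bigr\|_q\lesssim b^3\sqrt{q|K|}+b^2(q\log2|K|)^C.
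\end{equation}

The next lemma allows us to add up the contributions of the large scales without losing a factor $N$.

\begin{lemma}\label{lm:chain}
Let $\Phi_K$ be as in Lemma \ref{lm:conc}, with $L\le L_0$ and $\partial\Phi_K\prec1$. Suppose that $y_Q=(\Phi_Q-v|Q|)/\sqrt{|Q|}$ satisfies $\|y_Q\|_q\lesssim\sqrt q+(qN)^C|Q|^{-1/2}$. Fix $t$ and put $k=\lfloor\frac12\log_2\ell_1\rfloor$. For $\ell_1\le2^j<n$ there are functions $f_j\in[0,N^2]$ of the increments in $Q_{j+1}\setminus Q_{j-k}$ such that $\E e^{cf_j}\le2$ and, up to a negligible term, $y_{Q_j}^2+y_{Q_j'}^2\lesssim f_j$. Moreover, with $\gamma_j=\log\E[e^{cf_j}\mid\cG_L]$,
\[
\Bigl\|\sum_j(f_j+\gamma_j)\Bigr\|_N\lesssim N\log N .
\]
\end{lemma}

\begin{proof}
Splitting $Q_j$ $k$ times shows that $y_{Q_j}-\sum_{i=1}^k2^{-i/2}y_{Q'_{j-i}}\prec2^{-k/2}$. The sum $\sum_{i=0}^k2^{-i/2}y_{Q'_{j-i}}^2$ has $L^q$-norm $O(q)$ for $q\le N^2$. Let $f_j$ be its minimum with $N^2$. The first claims follow. The pairs $(f_j,\gamma_j)$ with $j$ in one residue class modulo $k+1$ are independent, and $\E e^{\gamma_j}\le2$. Each class thus contributes $O(N)$.
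\end{proof}

\subsection{The short steps}

\begin{lemma}\label{lm:short}
In a short step there is a standard Gaussian vector $Z'$, independent of $\cG_L$, such that $\||Y-\tau Z'|_*\|_N\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Let $\ell_*=\max\{L,\ell_0\}$. We use \eqref{eq:cost}, for a fixed $t$, with the chain
\[
1,\ \ell_*,\ D\ell_*,\ D^2\ell_*,\ \dots,\ \ell_1,\ 2\ell_1,\ 4\ell_1,\ \dots,\ n,\ \infty .
\]

\noindent\textit{Step 1: scales below $\ell_1$.} Their number is bounded, so it is enough to show that $\|(g_\ell,\varrho_\ell)\|_N\lesssim\Lambda$ for each. For $\ell=1$, the definition of $\varrho_1$ and \eqref{eq:exc} give
\[
\|(g_1,\varrho_1)\|_N\lesssim b\ell_*/L+\Lambda+v\sqrt{N\ell_*}\lesssim\Lambda .
\]
For $\ell_*\le\ell<\ell_1$ we apply Lemma \ref{lm:Stein} with $\chi_I=\chi(c_I/b)$, where $\chi$ is Lipschitz, equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. When $\chi_I>0$ we have $y_I\le3b/(s\sqrt\ell)\le N^{-1/2}$. By \eqref{eq:exc}, the terms with $1-\chi_I$ contribute $O(\Lambda)$. Integrating over $Z$ first, we see that the quadratic terms contribute at most
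\[
CNb^2\ell^{-1}(bD\ell+\Lambda)\lesssim\Lambda .
\]

For the linear term, let $T_K^\chi$ be $T_K$ with the factors $\chi(c_I^K/b)$ inserted. The map $(u,w)\mapsto\chi((|u|_1+|w|_1)/b)\,w(Q)u$ is $Cb$-Lipschitz for $|\cdot|_1$. So \eqref{eq:loc} and \eqref{eq:sharpint} give $\|\partial T_K^\chi\|_q\lesssim b^2(q\log2|K|)^\kappa$. For an $\ell$-block $Q$ and $g=\one_Q$, \eqref{eq:loc} also gives
\[
|\Pi_\ell\Theta^\chi|_1\lesssim|T_Q^\chi-v\ell|+b\,\E[\cJ(Q)\mid\cH].
\]
By Lemma \ref{lm:exc}, $\Prob(c_I^Q>2b)\lesssim e^{-cD}$, whence $|\E T_Q^\chi-\E T_Q|\lesssim1$. Lemma \ref{lm:conc} and \eqref{eq:T} now show that $\||\Pi_\ell\Theta^\chi|_1\|_N\lesssim b^3(\sqrt{N\ell}+\Lambda)$. The vector $g_\ell$ is a combination of $D$ such indicators. So the linear term contributes at most
\[
CDb^3\bigl(N+\Lambda\sqrt{N/\ell}\bigr)\lesssim\Lambda .
\]

\smallskip\noindent\textit{Step 2: a pointwise bound for $\ell\ge\ell_1$.} For an $\ell$-block $Q$ put
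\[
\vartheta_Q=\frac{T_Q-v\ell}{b^3\sqrt\ell},\qquad m_Q=\frac{M^Q(Q)}{\sqrt\ell},\qquad\eta_Q=\frac{Y(Q)}{\sqrt\ell}.
\]
Use Lemma \ref{lm:Stein} with $g=\one_Q$ and $\chi_I=\one\{y_I\le N^{-1/2}\}$. We have $y_I\prec\ell^{-1/2}$ and $\sum_I|w_I(Q)|\prec\ell$, so terms of third order in $(y_I,\zeta_I)$ are negligible. This lets us replace $\chi_I$ and $e^{|\zeta_I|}$ by $1$. By \eqref{eq:loc}, replacing $u_I,w_I$ by $u_I^Q,w_I^Q$ also has a negligible effect. What is left is at most a constant times
\[
b^3|\vartheta_Q|\frac{|Z(Q)|}{\sqrt\ell}+\Bigl(1+\frac{Z(Q)^2}\ell\Bigr)\frac1\ell\sum_{I\subset Q}(c_I^Q)^3 .
\]
By Lemma \ref{lm:conc}, the last average is at most $b^4$ plus a term $\prec\ell^{-1/2}$. Also $sZ(Q)/\sqrt\ell-\eta_Q+m_Q\prec\ell^{-1/2}$. Hence, up to a negligible term,
\begin{equation}\label{eq:point}
|\varrho_\ell(Q)|\lesssim b^4\bigl(1+\eta_Q^2+\E[\vartheta_Q^2+m_Q^2\mid\cG_L,\Pi_\ell Y]\bigr).
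\end{equation}
Lemma \ref{lm:chain} applies to $\vartheta_Q$, by \eqref{eq:T}. It applies to $m_Q$ as well, by Jensen's inequality and Lemma \ref{lm:conc} for $\hat F^K(K)$. In particular, $\|\varrho_\ell(Q)\|_N\lesssim b^4N$, which settles the scale $\ell=n$.

\smallskip\noindent\textit{Step 3: removing the conditioning.} Let $\ell=2^j\in[\ell_1,n)$ and $P=Q_{j+1}$. Let $f_j$ be the average of the two functions that Lemma \ref{lm:chain} provides for $\vartheta$ and $m$. Define $\gamma_j$ from it, so that the conclusions of that lemma still hold. Write $\eta=(\eta_{P_1},\eta_{P_2})$ and $m=(m_{P_1},m_{P_2})$.

Let $M^\circ$ be $M^{P_i}$ on $P_i$, $i=1,2$. Outside $P$ let it be the conditional expectation of $M$ given $\cG_L$ and the path outside $P$. By \eqref{eq:psi}, $|M-M^\circ|_1\prec1$. Let $\Prob^\circ$ be the law of $(X,X',X'',\Pi_\ell Y)$ when $M$ is replaced by $M^\circ$. Since $|\Pi_\ell(M-M^\circ)|\prec\ell^{-1/2}$, the Cameron--Martin formula shows that $d\Prob/d\Prob^\circ\in[1/2,2]$ outside a set of measure at most $e^{-N^3}$ under both laws.

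Under $\Prob^\circ$, given $\cG_L$, the paths in $P$ affect $\Pi_\ell Y$ only through $\eta$, which is $m$ plus $s$ times an independent standard Gaussian pair. By Bayes' formula and Jensen's inequality, conditioning on $\Pi_\ell Y$ multiplies their law by a density at most $\exp\{(|\eta|^2+\E[|m|^2\mid\cG_L])/2s^2\}$. Applying this to $e^{cf_j}$, we get
\[
\E^\circ[f_j\mid\cG_L,\Pi_\ell Y]\le h:=\min\bigl\{N^2,\ C\bigl(\gamma_j+|\eta|^2+\E[|m|^2\mid\cG_L]\bigr)\bigr\}.
\]
Changing the measure twice, we find $\E[f_j;\Omega]\le4\E[h;\Omega]+3N^2e^{-N^3}$ for every $\Omega\in\sigma(\cG_L,\Pi_\ell Y)$. So $\E[f_j\mid\cG_L,\Pi_\ell Y]\le4h+1$ outside an event of probability $3N^2e^{-N^3}$. Furthermore, $\E[|m|^2\mid\cG_L]\lesssim\gamma_j$ up to a negligible term. Thus \eqref{eq:point} becomes, again up to a negligible term,
\begin{equation}\label{eq:point2}
b^{-4}|(g_\ell,\varrho_\ell)|\lesssim1+\gamma_j+\eta_{Q_j}^2+\eta_{Q_j'}^2 .
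\end{equation}

\smallskip\noindent\textit{Step 4: summation.} As in Case 1 of Lemma \ref{lm:rho}, we have $\varrho_\ell(Q)\prec1$ for all $\ell\ge\ell_1$. Hence $Y(Q)-\tau Z'(Q)\prec1$ for blocks with $|Q|\ge\ell_1$, and in \eqref{eq:point2} we may replace $\eta_Q$ by $\tau Z'(Q)/\sqrt{|Q|}$.

For $j<N$ let $B^{(j)}$ be the component of $B^{2^j}$ along the normalized Haar function of $Q_{j+1}$, and let $B^{(N)}$ be the single component of $B^n$. These are independent standard Brownian motions. For $Q\in\{Q_j,Q_j'\}$,
\[
\E\bigl[2^{-j}Z'(Q)^2\mid\cF_r^{2^j}\bigr]\lesssim1+\sum_{i\ge j}2^{(j-i)/2}\sup_{[0,1]}|B^{(i)}|^2 .
\]
The scales in $[\ell_1,n)$ therefore contribute to \eqref{eq:cost}, in $L^N$, at most
\[
Cb^4\Bigl\|\sum_j\bigl(1+\gamma_j+\sup_{[0,1]}|B^{(j)}|^2\bigr)\Bigr\|_N\lesssim b^4N\log N\lesssim\Lambda .\qedhere
\]
\end{proof}

\subsection{Proof of the exact rate}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
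We start from Lemma \ref{lm:floor} with $\ell\asymp N^{(3\kappa-1)/2}$. By \eqref{eq:sharpint} and Lemma \ref{lm:conc},
\[
\|x_Q\|_N\lesssim\sqrt N+\Lambda(\log2|Q|)^C|Q|^{-1/2}.
\]
So $\Omega_\ell$ fails with probability $O(e^{-N})$. Use this bound for $|Q|<\ell_1$, and Lemma \ref{lm:chain} with $\Phi_K=a^K(K)$ for the larger blocks. The sum of squares in Lemma \ref{lm:floor} then has $L^N$-norm $O(N\log N+\Lambda^2(\log N)^C/\ell)$. Hence $|F-\hat F-s_0Z|_*\lesssim\Lambda$ with probability $1-O(e^{-N})$.

By Lemma \ref{lm:short}, the short steps cost $O(\Lambda)$. They leave $R_0=\E[F\mid\cG_{L_0}]$ plus an independent noise. By Lemma \ref{lm:exc} and \eqref{eq:sharpint}, $\||R_0\one_K|_1\|_N\lesssim\Lambda$ for each $L_0$-block $K$. So we may replace $R_0$ by $\Pi_{L_0}R_0$ at a cost $O(\Lambda)$.

Now perform the steps $(L/2,L)$, $L_0<L\le n$, with $\Pi_{L_0}M$ in place of $M$ and with the chain $1,L_0,2L_0,\dots,n,\infty$. The last constant $v$ is adjusted as before. For $\ell\ge L_0$ the vector $\varrho_\ell$ is unchanged, and Lemma \ref{lm:rho} gives $(g_\ell,\varrho_\ell)\prec L_0^{-1/2}$. Since $(g_1,\Pi_{L_0}M)=0$, also $(g_1,\varrho_1)\prec v\sqrt{L_0}\prec L_0^{-1/2}$. The exponents in these bounds do not depend on $C_0$. So, for large $C_0$, all these steps together cost $O(1)$. The remaining shift $\Pi_{L_0}\E[F\mid\cG_n]$ is removed by a maximal coupling, using \eqref{eq:end}. We obtain a standard Gaussian vector $\tilde Z$ with
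\[
\Prob\bigl(|F-\sigma\tilde Z|_*>CN^\kappa\bigr)\lesssim N^{-2}.
\]

Finally, cut the time axis into consecutive intervals of lengths $2^N$, $N=2^k$, and use independent couplings on them. By \eqref{eq:sharpint}, the sausage of the $k$-th interval meets the earlier sausage in a volume $O(2^{k\kappa})$, almost surely. By the Borel--Cantelli lemma, the total error up to the end of this interval is $O(2^{k\kappa})$. On this interval $\log t\asymp2^k$, and \eqref{res:sharp} follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

This section shows that the two upper bounds cannot be improved.

\begin{theorem}\label{tm:lower}
If $d/\alpha>3/2$, then \eqref{res:lower} holds almost surely for every standard Brownian motion $W$ defined on the same space as $X$.
\end{theorem}

\begin{proof}[Proof of the logarithmic bound]
For large $m$ define $r$ by $\lambda(\sB(0,r+1))=m\Capa/2$. By the small ball estimate \cite{Taylor}, the process stays in $\sB(0,r)$ up to time $m$ with probability at least $\exp(-Cmr^{-\alpha})\ge\exp(-C'm^{1/\kappa})$. Choose $m\asymp(\log n)^\kappa$ so that this is at least $n^{-1/2}$. Almost surely, for all large $n$, the volume then grows by at most $m\Capa/2$ on one of the intervals $[jm,(j+1)m]\subset[0,n]$. The increments of $W$ over all these intervals are $O(\sqrt{m\log n})=o(m)$. Hence $e_n\ge m\Capa/5$ eventually.
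\end{proof}

\begin{proof}[Proof of the polynomial bound]
Let $\rho<7/4$, so that $\beta=2H-1/2>0$. For $n=2^N$ take a power of two $\ell\asymp(nN\log N)^{1/(2-2\beta)}$, and define
\[
\Xi(x)=\sum_{|K|=2\ell}x(K_1)\,x(K_2),\qquad x\in\R^n,
\]
where the sum runs over blocks. By Lemmas \ref{lm:int} and \ref{lm:conc}, $F^K(Q)\prec\sqrt\ell$ for each $\ell$-block $Q\subset K$. Thus $\Phi_K=\Xi(F^K)$ satisfies $\partial\Phi_K\prec\sqrt\ell\,|K|^H$ for $|K|>2\ell$. For $|K|=2\ell$ it differs from the product of independent variables $F^{K_1}(K_1)F^{K_2}(K_2)$ by a term $\prec\ell^{1/2+H}$, so $\|\Phi_K\|_2\lesssim\ell$. Summing over the lengths as in Lemma \ref{lm:conc}, we get $\Var\Phi_{(0,n]}\lesssim n\ell$.

By \cite[Corollary 2.3]{CSS}, $\lambda(\cS[0,n]\cap\cS(-\infty,0])\prec n^H$. So taking any part of the past into account changes $\Phi_{(0,n]}$ by a term $\prec\sqrt\ell\,n^H$. This is smaller than $n\ell^{2H-1}$ by a power of $n$. In particular, Lemma \ref{lm:cov} gives $\E\Phi_{(0,n]}\ge cn\ell^{2H-1}$.

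Let $y_N$ be $\Phi_{(n,2n]}/(n\ell^{2H-1})$, and let $y_N'$ be the same statistic of the increments of $\sigma W$ on $(n,2n]$. Each of the two sequences consists of independent variables with variances $O(\ell^{3-4H}/n)=O(N\log N)$. Also $\E y_N\ge c$ and $\E y_N'=0$. The weights $1/(N\log N)$ are not summable. By Chebyshev's inequality, the averages of $y_N-y_N'$ with these weights exceed $c/2$ with probability tending to one.

On the event that $e_t=O((t\log t)^\theta)$ we have $e_{2n}=o(\ell^\beta)$. The absolute increments of $W$ over the $\ell$-blocks in $(n,2n]$ add up to $O(n/\sqrt\ell)$, almost surely. So, on this event,
\[
|y_N-y_N'|\lesssim\frac{e_{2n}\,n/\sqrt\ell+e_{2n}^2\,n/\ell}{n\ell^{2H-1}}+o(1)\longrightarrow0 .
\]
The event therefore has probability zero.
\end{proof}

\section{Technical results}\label{sec:tech}

\begin{lemma}\label{lm:Gamma}
The variable $\lambda(A_1^+)$ has an exponential moment. For $t\in\mathbb N$ and $q\ge2$,
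\[
\bigl\|\Gamma\bigl(A^+((0,t])\bigr)\bigr\|_q\lesssim q+\log t .
\]
\end{lemma}

\begin{proof}
Let $\tau_0=0$ and let $\tau_{k+1}$ be the first exit time from $\sB(X_{\tau_k},1)$ after $\tau_k$. Then $\zeta_k=X_{\tau_k}$ is a symmetric random walk. The number $\nu$ of indices with $\tau_k\le t$ satisfies $\Prob(\nu>m)\le e^{t-cm}$, and the sausage is covered by the balls $\sB(\zeta_k,6)$, $k<\nu$. This gives the first claim.

For the second, assume that $q\ge\log t$ is an integer, and take $m=\lceil C(t+q)\rceil$. Since $\Gamma\lesssim\nu$, the event $\nu>m$ contributes $O(1)$. Put $h(y)=(1+|y|)^{-\alpha}$. Replacing $x$ by the nearest point of the walk, we have on the complementary event
\[
\Gamma\lesssim\max_{j\le m}\sum_{k\le m}h(\zeta_k-\zeta_j).
\]
Since $m^{1/q}\lesssim1$, it suffices to bound $\sum_{k\le m}h(\zeta_k)$. The terms with $|\zeta_k|>R=m^{1/\alpha}$ add up to $O(1)$. Let $\Sigma$ be the sum of the others, and let $f(y)=(1+|y|)^{-(d-\alpha)/2}$. Comparing with the occupation measure of $X$, we have
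\[
\E_x\sum_{k\ge0}(hf)(\zeta_k)\lesssim\int|x-y|^{\alpha-d}(hf)(y)\,dy\lesssim f(x).
\]
Expand $\Sigma^q$, order the indices, and bound the last indicator by $(1+R)^df$. Iterating the last display gives $\E\Sigma^q\le q!\,C^q(1+R)^d$, that is, $\|\Sigma\|_q\lesssim q$.
\end{proof}

For $\alpha<2$ we use the standard estimates (see \cite{BJ}; the second follows by iterating the formula for the gradient given there)
\begin{equation}\label{eq:pt}
p_t(x)\asymp t\,(t^{1/\alpha}+|x|)^{-d-\alpha},\qquad|\nabla^2p_t(x)|\lesssim t^{-2/\alpha}p_t(x).
\end{equation}

\begin{lemma}\label{lm:TV}
Put $\pi_K=|\Delta_K|^2/|K|$ if $\alpha=2$, and $\pi_K=0$ otherwise. Let $P\subset K$ be blocks. Let $\zeta$ be a vector-valued function of the increments in $P$ which is invariant under $X\mapsto-X$ and satisfies $|\zeta|_1\le1$. Then
\[
\bigl|\E[\zeta\mid\Delta_K]-\E\zeta\bigr|_1\lesssim(1+\pi_K)\,|P|/|K| .
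\]
\end{lemma}

\begin{proof}
Let $m=|P|$ and $L=|K|$; we may assume $m\le L/2$. The function $\E[\zeta\mid\Delta_P=y]$ is even. So it suffices to bound the total variation distance between the law of $\Delta_P$ and its symmetrized conditional law given $\Delta_K=x$.

If $\alpha=2$, the conditional law is Gaussian with mean $mx/L$ and variance $2m(1-m/L)$ in each coordinate. After symmetrization the shift acts only at second order, and contributes $O(m|x|^2/L^2)$. The change of variance contributes $O(m/L)$.

If $\alpha<2$, put $r(y)=\frac12(p_{L-m}(x-y)+p_{L-m}(x+y))$. Since $\int p_mr=p_L(x)$, the distance is at most
\[
\frac2{p_L(x)}\int p_m(y)\,|r(y)-p_{L-m}(x)|\,dy .
\]
By \eqref{eq:pt}, the region $|y|\le L^{1/\alpha}$ contributes at most $CL^{-2/\alpha}\int_{|y|\le L^{1/\alpha}}|y|^2p_m(y)\,dy\lesssim m/L$. Elsewhere $p_m(y)\lesssim(m/L)p_L(y)$, and the semigroup property gives the same bound.
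\end{proof}

\begin{lemma}\label{lm:cov}
Let $3/2<\rho<2$ and $F^\infty=F^{(-\infty,2\ell]}$. For large $\ell$,
\[
\E\bigl[F^\infty((0,\ell])\,F^\infty((\ell,2\ell])\bigr]\ge c\,\ell^{2H}.
\]
\end{lemma}

\begin{proof}
Here $d-\alpha<\alpha<2$. Let $\phi_t(y)$ be the probability that the process started at $y$ hits $\sB$ by time $t$, and $\phi=\phi_\infty\asymp(1+|y|)^{\alpha-d}$. Let $\mu_O$ be the equilibrium measure of a compact set $O$. By Chung's formula \cite{Chung}, the last exit time from $O$ and the left limit at that time have, under $\Prob_x$, the law $p_t(w-x)\,dt\,\mu_O(dw)$ on $t>0$. Reversing time, we obtain for the two-sided process
\begin{equation}\label{eq:entrance}
\int\Prob(\text{$X$ first enters $x+O$ in $dt$, at $x+dw$})\,dx=dt\,\mu_O(dw).
\end{equation}

\noindent\textit{Step 1.} Let $O_z=\sB\cup(\sB+z)$. Sweeping $\mu_{O_z}$ onto $\sB$ gives $\mu_\sB$. So the restriction of $\mu_{O_z}$ to $\sB$ is $\mu_\sB-\nu_z$, where $\nu_z\le\mu_\sB$ is obtained by sweeping the remaining part. The measure $\mu_\sB$ has the density $\Capa m(w)$, where $m$ is the probability density proportional to $(1-|w|^2)^{-\alpha/2}$. We write $\nu_z(w)$ for the density of $\nu_z$.

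Put $\psi_s=\phi_{2\ell-s}-\phi_{\ell-s}$, which vanishes on $\sB$. Integrate over pairs of points $x$, $x+z$ which are first covered at a time $s\in(0,\ell]$ and during $(\ell,2\ell]$, respectively. By \eqref{eq:entrance} and the strong Markov property, the expected product of the two volumes is
\[
\int_0^\ell ds\int dz\int_\sB\mu_{O_z}(dw)\,\psi_s(w-z).
\]
The Markov property at time $s$ gives $\ell\Capa=\int(1-\phi)\psi_s$. So the covariance is
\begin{equation}\label{eq:cov}
\int_0^\ell\!\int h(y)\psi_s(y)\,dy\,ds,\qquad h(y)=\Capa\phi(y)-\int_\sB\nu_{w-y}(w)\,dw,
\end{equation}
where $|h|\le\Capa$.

\smallskip\noindent\textit{Step 2.} We claim that $h(y)\sim\Capa\phi(y)^2$ as $|y|\to\infty$. By \cite[Theorem B]{BGR}, the hitting distribution of $\sB$ from a point $x\notin\sB$ has the density $k(x,w)m(w)$, where $k(x,w)=c(|x|^2-1)^{\alpha/2}|x-w|^{-d}$. For $|z|>2$, the restriction of $\mu_{O_z}$ to $\sB+z$ is a translate of $\mu_\sB-\nu_{-z}$. Hence
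\[
\int_\sB\nu_{w-y}(w)\,dw=\int_\sB\int_\sB k(w-y+x,w)\,(\mu_\sB-\nu_{y-w})(dx)\,m(w)\,dw .
\]
Expand $k$ around $(-y,0)$, and do the same in $\phi(y)=\int k(y,w)m(w)\,dw$. The linear terms vanish by the symmetry of $m$, so the part with $\mu_\sB$ equals $\Capa\phi(y)(1+O(|y|^{-2}))$. The mass of $\nu_z$ is asymptotic to $\Capa\phi(z)$, so the subtracted part is $\Capa\phi(y)^2(1+o(1))$. Since $|y|^{-2}=o(\phi(y))$, the claim follows.

\smallskip\noindent\textit{Step 3.} Fix $R_0$ such that $h\ge c\phi^2$ outside $\sB(0,R_0)$. We have $\psi_s\le P_{\ell-s}\phi\lesssim(\ell-s)^{1-\rho}$, so this ball contributes $O(\ell^H)$ to \eqref{eq:cov}. Next, $\int\psi_s\ge\ell\Capa$, while for a large constant $R$,
\[
\int_{|y|>R\ell^{1/\alpha}}\phi_{2\ell}(y)\,dy\le\|\cV_{2\ell}\|_2\,\Prob\Bigl(\sup_{t\le2\ell}|X_t|>R\ell^{1/\alpha}-1\Bigr)^{1/2}\le\frac\ell2\Capa .
\]
On $R_0<|y|\le R\ell^{1/\alpha}$ we have $h\ge c\ell^{2-2\rho}$. Therefore \eqref{eq:cov} is at least $c\ell^{4-2\rho}-C\ell^H$, which proves the lemma.
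\end{proof}

\end{document}
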